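\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\BE}{\mathbb E}
\newcommand{\BP}{\mathbb P}
\newcommand{\BR}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{Simple and Robust Private Mean Estimation with Few Users}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Esfandiari, Mirrokni, and Narayanan showed that a high-dimensional mean can be estimated under user-level $(\eps,\delta)$-differential privacy from only $O(\frac1\eps\log\frac1\delta)$ users, with nearly optimal error, in almost linear time, and even when $49\%$ of the users are corrupted. We give a short, elementary proof of their theorem. The algorithm ranks the user averages separately in each coordinate, checks a single distance, and adds Gaussian noise to the coordinate-wise trimmed mean. The analysis rests on one counting argument and one telescoping sum. It also gives a slightly stronger theorem: the worst-case running time is linear in the size of the input, and the error bound improves by logarithmic factors.
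\end{abstract}

\section{Introduction} \label{sec:intro}

A person who takes part in a study rarely contributes just one measurement. A participant in a sleep study, for example, may report several hundred nights of data, and hiding any one of those nights does little to hide that the participant has insomnia. User-level differential privacy addresses this by hiding a person's whole contribution. The cost is that privacy now depends on the number of people rather than the number of measurements, and people are usually the scarcer resource.

It is therefore natural to ask how few users are enough for a basic task such as estimating a mean in $\BR^d$. Esfandiari, Mirrokni, and Narayanan~\cite{emn} showed that the answer does not depend on $d$. Their proof has several stages. They design an exponential mechanism on a union of balls and analyze it by estimating the volume of an intersection of balls. They implement it by rejection sampling with a private stopping time, and amplify its success probability by repetition. Finally, they run it on many blocks of randomly rotated coordinates and apply strong composition. In this work, we replace all of these stages by one application of the trimmed mean.

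\subsection{Problem Formulation and Results} \label{subsec:results}

A dataset $X=\{X_{i,j}\}$ holds $m$ samples in $\BR^d$ for each of $n$ users. Two datasets are \emph{neighboring} if one is obtained from the other by replacing the samples of a single user. The case $m=1$ is called the \emph{item-level} setting.

\begin{definition}[\cite{dmns}]
A randomized algorithm $M$ is $(\eps,\delta)$-differentially private if
\[\BP[M(X)\in S]\le e^\eps\cdot\BP[M(X')\in S]+\delta\]
for all neighboring $X,X'$ and all measurable sets $S$ of outputs.
\end{definition}

As in~\cite{emn}, the privacy parameters $\eps,\delta$ and the failure probability $\alpha$ lie in $(0,\frac13]$. Running times count operations on real numbers and draws of uniform or Gaussian variables. Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, and statement numbers for~\cite{emn} refer to its arXiv version.

Suppose that the samples have mean $\mu$ and total variance at most $r^2$. We allow the samples of a user to be mildly correlated, and we allow any constant fraction $\kappa<\frac12$ of the users to be corrupted. We show that once $n\ge C(\frac1\eps\log\frac1\delta+\log\frac1\alpha)$, one can privately estimate $\mu$ with error
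\[O\left(\frac r{\sqrt m}\left(1+\frac{\sqrt{d\log(1/\delta)}}{\eps n}\right)\right)\]
with probability $1-\alpha$, in time $O(mnd)$ (see Theorem~\ref{thm:user}). This contains the main theorem of~\cite{emn}, their Theorem~7, in all of its parameters. The item-level result behind it (see Theorem~\ref{thm:item}) likewise contains their Theorems~2, 4, and~6 and their Corollary~5.

When no user is corrupted, one extra clipping step gives the full trade-off $r\cdot\tilde O\big(\frac1{\sqrt{mn}}+\frac{\sqrt d}{\eps n\sqrt m}\big)$, as well as the corresponding bound for learning discrete distributions (see Corollary~\ref{cor:user}). This recovers their Corollary~8, without the appeal to~\cite{levy} that they make for large $n$. The lower bounds of~\cite{emn} are separate results, which we neither use nor reprove.

The only outside results in our proofs are the Gaussian mechanism, the bounded differences inequality, and linear-time selection. They are stated in Appendix~\ref{sec:tools}.

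\subsection{Related Work}

Liu et al.~\cite{liu} and Levy et al.~\cite{levy} obtained the trade-off between users and samples when $n$ is at least about $\sqrt d/\eps$. The work of~\cite{emn} removed this condition.

The simplest earlier approach to the few-user regime that we know of is FriendlyCore, due to Tsfadia et al.~\cite{friendly}; a similar method was given by Ashtiani and Liaw~\cite{al}. It underlies the user-level estimators of Asi and Liu~\cite{asiliu} and, very recently, Lowy~\cite{lowy}. For each point, one counts the other points near it and turns this count into a weight or a probability of survival. One then shows that the surviving points are close together and that their normalized average is stable. Counting takes time $\Theta(n^2d)$, so this argument does not give the running time in the theorem of~\cite{emn}. The counts can instead be estimated by subsampling (see~\cite[Appendix~B]{friendly} and Kumar et al.~\cite{klty}). The privacy proof must then also handle the event that the estimates are wrong. Moreover, each point is compared with $\Omega(\log\frac1\delta)$ others, which is still quadratic in $n$ when $\eps$ is constant and $n=\Theta(\log\frac1\delta)$. Our proof needs no neighbor counts, weights, data-dependent normalization, or subsampling.

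\paragraph{Sources of the Ingredients:} Our algorithm is an instance of the propose-test-release framework of Dwork and Lei~\cite{dl}, who applied it to one-dimensional robust statistics. Bounding the sensitivity of the one-dimensional trimmed mean by a gap between order statistics is known; see Bun and Steinke~\cite{bs}. Lemma~\ref{lem:accurate} is a version of the known dimension-free bounds for the coordinate-wise median~\cite{narayanan} and trimmed mean~\cite{allouah}. Truncated noise is a standard device (see, e.g.,~\cite{geng}). The step in Corollary~\ref{cor:user} of clipping around a stable center that is never released appears in~\cite{lowy}, with a center computed by FriendlyCore.

Two works are especially close to ours. Amin et al.~\cite{ajrv}, building on Brown et al.~\cite{bgsuz}, apply propose-test-release to the same nested boxes of coordinate-wise order statistics that we use. They test the volumes of the boxes and then sample with the exponential mechanism. Ghazi et al.~\cite{gklm} use coordinate-wise medians and trimmed means for user-level optimization in the $\ell_\infty$ norm, with a test based on pairwise distances. Our contribution is the observation that the \emph{Euclidean diameter} of one such box is the only quantity that needs to be tested. To our knowledge, the resulting proof is new.

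\section{Our Techniques} \label{sec:techniques}

As in~\cite{emn}, we replace each user by the average of their samples. This leaves $n$ points, most of which lie in an unknown ball of known radius $r$, and the task is to locate the ball.

\paragraph{Sorting the coordinates:} Sort each coordinate on its own. This produces vectors $q_1\le\dots\le q_n$, where the inequalities hold in every coordinate. These vectors are usually not data points, but those with index near $n/2$ are within $O(r)$ of the ball. The reason is that each coordinate of such a vector is no farther from the center than that coordinate of a constant fraction of the points in the ball. Squaring and summing over the coordinates loses no factor of $d$.

\paragraph{Testing one distance:} Let $w_k$ be the diameter of the box with corners $q_k$ and $q_{n+1-k}$. Replacing one point shifts every order statistic by at most one position, and this has two consequences. First, the change in the trimmed mean telescopes, so it is $O(w_k/n)$ for every $k$ up to the trimming level. Second, the sequence $w_1\ge w_2\ge\cdots$ shifts by at most one position, so we can test privately whether $w_k=O(r)$ just by choosing $k$ at random. A test that passes therefore certifies sensitivity $O(r/n)$, and the Gaussian mechanism does the rest. The same algorithm serves every $n$, so there is no need to interpolate between regimes.

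\section{Item-level Private Algorithm} \label{sec:item}

In this section each user holds one point. We state the guarantee, describe the algorithm in Subsection~\ref{subsec:algorithm}, and give the lemmas behind it in Subsection~\ref{subsec:analysis}.

\begin{theorem} \label{thm:item}
Let $r>0$, $0<\gamma\le\frac12$, and $n\ge\frac{48}{\gamma\eps}\log\frac1\delta$. On input $x_1,\dots,x_n\in\BR^d$, Algorithm~\ref{alg:main} has the following guarantees.
\begin{enumerate}
\item If at least $(\frac12+\gamma)n$ of the points are within distance $r$ of some point $c$, then with probability $1$ it returns a point within
\[O\left(\frac r{\sqrt\gamma}\left(1+\frac{\sqrt{d\log(1/\delta)}}{\gamma\eps n}\right)\right)\]
of $c$.
\item It is $(\eps,\delta)$-differentially private on all datasets.
\item It runs in time $O(nd)$ on all datasets.
\end{enumerate}
\end{theorem}

\subsection{Linear-time Algorithm} \label{subsec:algorithm}

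Set $\eps_0=\eps/2$, $\delta_0=\delta/7$, $L=\log(1/\delta_0)$, and
\[b=\lfloor(\tfrac12-\gamma)n\rfloor,\qquad h=\lfloor\gamma n/4\rfloor,\qquad t=b+3h,\qquad R=r\sqrt{n/h},\qquad\Delta=R/h.\]
Here $b$ is the number of outliers that we tolerate, and $t$ is the trimming level. The assumption on $n$ and the inequality $7/\delta\le\delta^{-3}$ give
\begin{equation} \label{eq:params}
h\ge\gamma n/8\ge L/\eps_0\ge2,\qquad n-2t\ge2\gamma n-6h\ge2h.
\end{equation}

Let $q_i\in\BR^d$ be the vector whose $j$th coordinate $q_i(j)$ is the $i$th smallest of $x_1(j),\dots,x_n(j)$. Inequalities between vectors are always meant coordinate-wise. Define the widths and the trimmed mean by
\[w_k=\|q_{n+1-k}-q_k\|\quad(1\le k\le n/2),\qquad T=\frac1{n-2t}\sum_{i=t+1}^{n-t}q_i.\]
Note that $w_k$ is nonincreasing in $k$.

\begin{algorithm}[ht]
\caption{: \textbf{\textsc{DP-Trimmed-Mean}}($x_1,\dots,x_n,r,\gamma,\eps,\delta$).}
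\label{alg:main}
\begin{algorithmic}[1]
\State Sample $K\in\{b+h,\dots,b+3h\}$ with $\BP[K=k]$ proportional to $e^{-\eps_0|k-b-2h|}$.
\State \textbf{If} $w_K>2R$, \textbf{return} $\bot$.
\State Sample $Z\sim\mathcal N(0,\sigma^2I_d)$ with $\sigma=2\Delta\sqrt L/\eps_0$, and reset $Z$ to $0$ if $\|Z\|>\sigma\sqrt{2d+4L}$.
\State \textbf{Return} $T+Z$.
\end{algorithmic}
\end{algorithm}

The only purpose of resetting $Z$ is to make the error bound hold with probability $1$.

\subsection{Accuracy and Privacy} \label{subsec:analysis}

The first lemma gives accuracy. It shows that on concentrated data the test always passes and $T$ is close to the center.

\begin{lemma} \label{lem:accurate}
Suppose that all but at most $b$ of the points are within $r$ of $c$. Then $\|q_i-c\|\le R$ whenever $b+h\le i\le n+1-b-h$.
\end{lemma}

The second lemma gives stability, and it makes no assumption on the data. Primes denote quantities computed from a neighboring dataset.

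\begin{lemma} \label{lem:stable}
For any two neighboring datasets, $w'_{k+1}\le w_k$ for all $1\le k\le t$, and $\|T'-T\|\le w_t/(n-2t)$.
\end{lemma}

The last lemma is routine. It says that $K$ hides a shift by one position, and that $Z$ hides a shift of length $\Delta$.

\begin{lemma} \label{lem:noise}
For every set $A$ of integers and either choice of sign,
\begin{equation} \label{eq:K}
\BP[K\pm1\in A]\le e^{\eps_0}\,\BP[K\in A]+\delta_0.
\end{equation}
For every measurable $S\subseteq\BR^d$ and all $u,v\in\BR^d$ with $\|u-v\|\le\Delta$,
\begin{equation} \label{eq:Z}
\BP[u+Z\in S]\le e^{\eps_0}\,\BP[v+Z\in S]+4\delta_0.
\end{equation}
\end{lemma}

We prove the three lemmas and Theorem~\ref{thm:item} in Appendix~\ref{subsec:item_proofs}.

\section{User-Level Private Algorithm} \label{sec:user}

We work in the model of~\cite{emn}. Different users have independent data. Every sample has mean $\mu$, and for a known $r>0$,
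\[\BE\|X_{i,j}-\mu\|^2\le r^2,\qquad\BE\langle X_{i,j}-\mu,X_{i,j'}-\mu\rangle\le r^2/m\quad\text{for }j\ne j'.\]
An adversary then inspects all of the samples and rewrites the data of up to $\kappa n$ users. The algorithm is simply Algorithm~\ref{alg:main}, run on the $n$ user averages.

\begin{theorem} \label{thm:user}
Fix $0\le\kappa<\frac12$, and let $n\ge C(\frac1\eps\log\frac1\delta+\log\frac1\alpha)$. Here $C$ and the implied constants depend only on $\kappa$. There is an algorithm with the following properties.
\begin{enumerate}
\item In the model above, with probability at least $1-\alpha$ it returns $\hat\mu$ with
\begin{equation} \label{eq:error}
\|\hat\mu-\mu\|\le O\left(\frac r{\sqrt m}\left(1+\frac{\sqrt{d\log(1/\delta)}}{\eps n}\right)\right).
\end{equation}
\item It is $(\eps,\delta)$ user-level differentially private on all datasets.
\item It runs in time $O(mnd)$ on all datasets.
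\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~7 of~\cite{emn} assumes $\frac C\eps\log\frac1{\alpha\delta}\le n\le\frac{\sqrt d}\eps\log\frac1\delta$. It gives error
\[O\left(\min\left(r\sqrt{\frac dm},\ \frac{r\sqrt d\cdot\log\frac d\delta\cdot\sqrt{\log\frac1\delta\cdot\log\frac{dn}\alpha}}{\eps n\sqrt m}\right)\right)\]
in expected time $O(mnd+nd\log d+n^{1+o(1)}d/\alpha)$. A variant replaces $1/\alpha$ by $\log\frac1\alpha$ in the running time, using $\log\frac1\alpha$ times as many users. Theorem~\ref{thm:user} implies both versions. Indeed, their lower bound on $n$ implies ours, and it makes~\eqref{eq:error} at most $O(r\sqrt{d/m})$. Their upper bound on $n$ says that $1\le\sqrt d\log(1/\delta)/(\eps n)$, which makes~\eqref{eq:error} at most $O\big(r\sqrt d\log(1/\delta)/(\eps n\sqrt m)\big)$.
\end{remark}

Without corruptions, the term $r/\sqrt m$ in~\eqref{eq:error} can be reduced. We keep the same test, but use $T$ as a center for clipping instead of releasing it.

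\begin{corollary} \label{cor:user}
Let $n\ge\frac{96}\eps\log\frac1\delta$. There is an $(\eps,\delta)$ user-level differentially private algorithm, running in time $O(mnd)$, with the following guarantee. If the samples are i.i.d.\ from a distribution with mean $\mu$ that is supported in an unknown ball of known radius $r$, then with probability at least $1-\alpha$ its output satisfies
\[\|\hat\mu-\mu\|\le r\cdot O\left(\sqrt{\frac{\log\frac1\alpha}{mn}}+\frac{\sqrt{(d+\log\frac1\delta)\log\frac1\delta\,\log\frac n\alpha}}{\eps n\sqrt m}\right).\]
Consequently, with the same privacy and failure probability, a distribution on $\{1,\dots,d\}$ can be learned to total variation distance $\tilde O\Big(\sqrt{\frac d{mn}}+\frac d{\eps n\sqrt m}\Big)$, where $\tilde O$ hides logarithmic factors in $n$, $1/\alpha$, and $1/\delta$.
\end{corollary}

The proofs of Theorem~\ref{thm:user} and Corollary~\ref{cor:user} are in Appendix~\ref{subsec:user_proofs}.

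\appendix

\section{Standard Tools} \label{sec:tools}

\begin{theorem}[Gaussian mechanism, {\cite[Theorem~A.1]{dr}}] \label{thm:gauss}
Let $\eps_0,\delta_0\in(0,1)$, and let $G\sim\mathcal N(0,\sigma^2I_d)$ with $\sigma>\Delta\sqrt{2\log(1.25/\delta_0)}/\eps_0$. If $\|u-v\|\le\Delta$, then $\BP[u+G\in S]\le e^{\eps_0}\,\BP[v+G\in S]+\delta_0$ for every measurable $S\subseteq\BR^d$.
\end{theorem}

\begin{theorem}[Bounded differences, \cite{mcdiarmid}] \label{thm:mcd}
Let $F$ be a real function of $N$ independent random variables, and suppose that changing any one of them changes $F$ by at most $a$. Then $\BP[F\ge\BE F+s]\le e^{-2s^2/(Na^2)}$ for all $s>0$.
\end{theorem}

We also use the fact that the $k$th smallest of $n$ numbers can be found in worst-case time $O(n)$~\cite{select}.

\section{Missing Proofs: Algorithms} \label{sec:proofs}

\subsection{Omitted Proofs from Section \ref{sec:item}} \label{subsec:item_proofs}

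\begin{proof}[Proof of Lemma~\ref{lem:accurate}]
Translate so that $c=0$, and call $x_\ell$ \emph{good} if $\|x_\ell\|\le r$. Fix a coordinate $j$. At least $b+h$ points have $x_\ell(j)\le q_i(j)$, and at least $b+h$ points have $x_\ell(j)\ge q_i(j)$. Whatever the sign of $q_i(j)$, it follows that at least $b+h$ points have $|x_\ell(j)|\ge|q_i(j)|$. At least $h$ of these are good, so
\[h\cdot q_i(j)^2\le\sum_{x_\ell\text{ good}}x_\ell(j)^2.\]
Summing over $j$ gives $h\|q_i\|^2\le nr^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
For $i\ge2$, at least $i$ points of the second dataset have $j$th coordinate at most $q'_i(j)$. At least $i-1$ of them also belong to the first dataset, so $q_{i-1}(j)\le q_i'(j)$. By symmetry between the datasets,
\[q_{i-1}\le q'_i\le q_{i+1}\qquad(1<i<n).\]
For $1\le k\le t$ this gives $q_k\le q'_{k+1}\le q'_{n-k}\le q_{n+1-k}$, and hence $w'_{k+1}\le w_k$.

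Next, subtract $q_i$ from the displayed inequalities and sum over $t<i\le n-t$. The outer sums telescope, leaving
\[q_t-q_{n-t}\le(n-2t)(T'-T)\le q_{n+1-t}-q_{t+1}.\]
Thus each coordinate of $(n-2t)(T'-T)$ is bounded in absolute value by the same coordinate of $q_{n+1-t}-q_t$. Taking norms finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Fix the sign. We have $\BP[K=k]\le e^{\eps_0}\,\BP[K=k\pm1]$ for every $k$ except one endpoint of the range of $K$. That endpoint has probability at most $e^{-\eps_0h}\le\delta_0$, by~\eqref{eq:params}. Summing over all $k$ with $k\pm1\in A$ gives~\eqref{eq:K}.

Let $G$ be the value of $Z$ before the reset. Since $\BE e^{\|G\|^2/(4\sigma^2)}=2^{d/2}$, Markov's inequality gives $\BP[Z\ne G]\le2^{d/2}e^{-d/2-L}\le\delta_0$. Theorem~\ref{thm:gauss} applies to $G$, because $4L>2\log(1.25/\delta_0)$. Replacing $G$ by $Z$ on both sides of its conclusion costs an additional $(1+e^{\eps_0})\delta_0\le3\delta_0$, which gives~\eqref{eq:Z}.
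\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:item}]
\emph{Accuracy.} We always have $b+h\le K\le t\le n/2$. So Lemma~\ref{lem:accurate} applies to $q_K$, to $q_{n+1-K}$, and to every term of $T$. Hence $w_K\le2R$ and $\|T-c\|\le R$. Using $L\le\eps_0h$, the output satisfies
\[\|T+Z-c\|\le R+\frac{2R\sqrt L}{\eps_0h}\left(\sqrt{2d}+2\sqrt L\right)\le5R+\frac{3R\sqrt{dL}}{\eps_0h}.\]
This is the stated bound, since $h\ge\gamma n/8$ and $R\le r\sqrt{8/\gamma}$.

\emph{Privacy.} Fix two neighboring datasets, and let $p=\BP[w_K\le2R]$ and $p'=\BP[w'_K\le2R]$ be their probabilities of passing the test. Lemma~\ref{lem:stable}, applied in both directions, gives $w'_{K+1}\le w_K\le w'_{K-1}$. So by~\eqref{eq:K},
\begin{align}
p&\le\BP[w'_{K+1}\le2R]\le e^{\eps_0}p'+\delta_0,\label{eq:pass}\\
1-p&\le\BP[w'_{K-1}>2R]\le e^{\eps_0}(1-p')+\delta_0.\label{eq:fail}
\end{align}
If $p>0$, then $w_k\le2R$ for some $k\le t$, and so $w_t\le2R$. Lemma~\ref{lem:stable} and~\eqref{eq:params} then give $\|T'-T\|\le2R/(2h)=\Delta$. Therefore, for measurable $S\subseteq\BR^d$, inequalities~\eqref{eq:Z} and~\eqref{eq:pass} give
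\[p\cdot\BP[T+Z\in S]\le e^{\eps_0}p\cdot\BP[T'+Z\in S]+4\delta_0\le e^\eps p'\cdot\BP[T'+Z\in S]+6\delta_0.\]
These inequalities also hold trivially if $p=0$. Since $K$ and $Z$ are independent, this is the privacy inequality for the event that the output lies in $S$. For the event that it lies in $S\cup\{\bot\}$, we add~\eqref{eq:fail}. In either case the additive term is at most $7\delta_0=\delta$.

\emph{Runtime.} In each coordinate, we select the entries of ranks $K$, $n+1-K$, $t+1$, and $n-t$, breaking ties by index. We then sum the entries whose ranks lie from $t+1$ to $n-t$. This gives $w_K$ and $T$ in time $O(nd)$. Sampling $K$ and $Z$ takes time $O(n+d)$.
\end{proof}

\subsection{Omitted Proofs from Section \ref{sec:user}} \label{subsec:user_proofs}

\begin{proof}[Proof of Theorem~\ref{thm:user}]
Let $\gamma=(\frac12-\kappa)/2$ and $\rho=2r/\sqrt{\gamma m}$. Run Algorithm~\ref{alg:main} on the user averages $\bar X_1,\dots,\bar X_n$, with $\rho$ in place of $r$. Replacing one user changes only one average, so privacy and the running time follow from Theorem~\ref{thm:item}.

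Before any corruption,
\[\BE\|\bar X_i-\mu\|^2\le\frac1{m^2}\left(mr^2+m(m-1)\frac{r^2}m\right)\le\frac{2r^2}m.\]
By Markov's inequality, each average is farther than $\rho$ from $\mu$ with probability at most $\gamma/2$. The users are independent, so by Theorem~\ref{thm:mcd}, at most $\gamma n$ averages are this far, except with probability $e^{-\gamma^2n/2}\le\alpha$. On this event, whatever the adversary does, at least $(1-\kappa-\gamma)n=(\frac12+\gamma)n$ averages remain within $\rho$ of $\mu$. Theorem~\ref{thm:item} now gives~\eqref{eq:error}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:user}]
Let $\bar Y$ be an average of $N$ of the samples. Then $\BE\|\bar Y-\mu\|\le r/\sqrt N$, and changing one sample moves $\bar Y$ by at most $2r/N$. By Theorem~\ref{thm:mcd}, with probability at least $1-\beta$,
\begin{equation} \label{eq:conc}
\|\bar Y-\mu\|\le\frac r{\sqrt N}\left(1+\sqrt{2\log(1/\beta)}\right).
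\end{equation}
Let $\rho$ be the right-hand side for $N=m$ and $\beta=\alpha/(2n)$. We run Algorithm~\ref{alg:main} on the points $x_i=\bar X_i$, with $\gamma=\frac12$ and with $\rho$ in place of $r$, and we make two changes. We set $\Delta=3R/h$, and in the last line we replace $T$ by
\[U=\frac1n\sum_{i=1}^n\big(T+\Pi(x_i-T)\big),\]
where $\Pi$ is the Euclidean projection onto the ball of radius $2R$ around the origin. The running time is still $O(mnd)$.

For privacy, suppose that the test passes with positive probability, so that $\|T'-T\|\le R/h$ as before. Since $\Pi$ is $1$-Lipschitz, the term of each unchanged point moves by at most $2R/h$. The term of the replaced point moves by at most $R/h+4R$. As $n\ge8h$, we get $\|U'-U\|\le2R/h+4R/n\le\Delta$. The privacy proof of Theorem~\ref{thm:item} therefore applies with $U$ in place of $T$.

For accuracy, \eqref{eq:conc} and a union bound show that all of the $x_i$ are within $\rho$ of $\mu$ with probability at least $1-\alpha/2$. In that case the test passes and $\|x_i-T\|\le\rho+R\le2R$ for all $i$. Nothing is clipped, so $U$ is the average of all $mn$ samples. We bound $\|U-\mu\|$ by~\eqref{eq:conc} with $N=mn$ and $\beta=\alpha/2$. Adding $\|Z\|=O\big(\rho\sqrt{L(d+L)}/(\eps n)\big)$ gives the stated error.

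Finally, for a distribution on $\{1,\dots,d\}$, we use the standard encoding of symbols as basis vectors. Then $r=1$, and $\mu$ is the vector of probabilities. Projecting $\hat\mu$ onto the probability simplex does not increase its Euclidean error, and total variation distance is at most $\sqrt d/2$ times Euclidean distance.
\end{proof}

\end{document}
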